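\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}

\title{On Necessary and Sufficient Conditions for the Existence of Berk-Nash Equilibria in Misspecified Markov Decision Processes}
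\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berk-Nash equilibrium describes the steady states of an agent who controls a Markov process with misspecified models. Esponda and Pouzo (2021) proved existence for finite spaces. Anderson, Duanmu, Ghosh and Khan (2024) gave sufficient conditions for $\sigma$-compact, locally compact state spaces. We identify the exact condition on the true dynamics. Fix a weakly continuous transition kernel on a Polish space and a weight $w$ bounding the Kullback-Leibler divergences. Equilibria with a finite $w$-moment exist for all regular payoffs and models if and only if one $w$-tight family of stationary distributions contains a distribution for every closed decision rule. Sufficiency follows from an existence theorem that assumes nothing about densities, allows infinite divergences, and contains both earlier results. A change of topology then gives existence when the primitives are only measurable in the state.
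\end{abstract}

\noindent\emph{Journal of Economic Literature} Classification Numbers: C02, C61, C62, D83

\section{Introduction}

An agent whose models are all wrong may still reach a steady state. Her behavior generates data, the data select the models that fit best, and those models justify her behavior. Building on Berk (1966) and on their static theory (Esponda and Pouzo, 2016), Esponda and Pouzo (2021, hereafter EP) formalize this for Markov decision processes as \emph{Berk-Nash equilibrium}. They prove existence with finitely many states and actions. Wealth, prices and productivity are usually continuous and unbounded, and Anderson, Duanmu, Ghosh and Khan (2024, hereafter ADGK) extend existence to such settings. Their three theorems are the most general ones known to us.\footnote{References to ADGK are to the arXiv version of July 2023. Ghosh (2025) proves existence on compact Euclidean spaces by monotonicity. Zhu and Han (2026) study existence and computation on finite spaces.}

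ADGK place conditions on Radon-Nikodym derivatives, on a sequence of compact truncations of the state space, and on the integrability of relative entropy. We ask which restrictions existence really requires, and obtain three results.
\begin{enumerate}
\item Theorem~\ref{t1} gives existence on any Polish state space. It uses neither densities nor truncations, allows infinite divergences, and lets payoffs grow at the rate of a general weight function. It contains the theorem of EP and all three existence theorems of ADGK.
\item Theorem~\ref{t2}, our main result, is a characterization. Given any weakly continuous true dynamics and any bound on the growth of the divergences, it states a stability property that is \emph{necessary and sufficient} for existence across all regular payoffs and models. It requires no irreducibility, noise or local compactness. One consequence is that ADGK's tightness condition alone does not give existence. Nor does positive recurrence under every policy.
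\item Theorem~\ref{t3} removes continuity in the state from the transitions, the models and the payoffs. It covers threshold dynamics and regime switches.
\end{enumerate}
All proofs use standard analysis. ADGK use nonstandard analysis, and remark that they know no tractable standard proof of their results for noncompact state spaces.

Section~\ref{s2} describes the environment and the earlier results. Section~\ref{s3} states the theorems and gives examples. Section~\ref{s4} discusses the method and its sources, Section~\ref{s5} outlines the arguments, and Section~\ref{s6} lists open questions. Complete proofs are in the Appendix.

\section{The Basic Environment}\label{s2}

\subsection{Notational and Conceptual Preliminaries}

For a Polish space $Y$, let $\cP(Y)$ be the set of Borel probability measures with the weak topology. We write $m(f)=\int f\dd m$.

\begin{definition}
A \emph{subjective Markov decision process} (SMDP) consists of:
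\begin{enumerate}[(i)]
\item Polish spaces $S$ of states and $X$ of actions, and a continuous feasibility correspondence $\Gamma$ from $S$ to $X$ with nonempty compact values and graph $Z$;
\item a true Borel kernel $Q:Z\to\cP(S)$;
\item a Borel family of models $Q_\theta:Z\to\cP(S)$, indexed by a compact metric space $\Theta$;
\item a Borel payoff $\pi:Z\times S\to\R$ and a discount factor $\delta\in[0,1)$.
\end{enumerate}
\end{definition}

The initial distribution plays no role and is omitted. Write $z=(s,x)$, $Qf(z)=\int f(s')Q(\mathrm ds'|z)$ and $mQ=\int Q(z)\,m(\mathrm dz)$. A measure $m\in\cP(Z)$ is \emph{stationary} if its state marginal $m_S$ equals $mQ$. Let $\cM$ be the set of stationary measures. It is convex, and it is closed when $Q$ is weakly continuous. The set $Z$ is Polish, and its part above any compact subset of $S$ is compact. Hence a family in $\cP(Z)$ is tight whenever its state marginals are.

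Put $r_\theta(z)=\int\pi(z,s')Q_\theta(\mathrm ds'|z)$. For a belief $\nu\in\cP(\Theta)$, let $\bar r_\nu$ and $\bar Q_\nu$ be the $\nu$-averages of $r_\theta$ and $Q_\theta$. The agent's value function solves
\begin{equation}\label{bellman}
V_\nu(s)=\sup_{x\in\Gamma(s)}\{\bar r_\nu(s,x)+\delta\bar Q_\nu V_\nu(s,x)\}.
\end{equation}
Let $G_\nu\subset Z$ be the set of pairs $(s,x)$ at which the supremum is attained. The fit of a model is measured by
\[
k(z,\theta)=\KL\big(Q(z)\,\|\,Q_\theta(z)\big)\in[0,\infty],\qquad K(m,\theta)=\int k(z,\theta)\,m(\mathrm dz).
\]
Relative entropy is jointly lower semicontinuous in its two arguments (Dupuis and Ellis, 1997, Lemma 1.4.3).

\begin{definition}
A measure $m\in\cP(Z)$ is a \emph{Berk-Nash equilibrium} if some belief $\nu$ satisfies:
\begin{enumerate}[(i)]
\item \textbf{Optimality}: $m(G_\nu)=1$;
\item \textbf{Belief Restriction}: $\nu$ is concentrated on the minimizers of $K(m,\cdot)$;
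\item \textbf{Stationarity}: $m\in\cM$.
\end{enumerate}
\end{definition}

When $G_\nu$ is closed, as it is in Theorems~\ref{t1} and~\ref{t2}, (i) says that every point in the support of $m$ is optimal. This is ADGK's formulation.

\subsection{Antecedent Results: EP (2021) and ADGK (2024)}\label{s22}

EP prove existence when $S$ and $X$ are finite, $\Theta$ is a compact Euclidean set, $Q_\theta$ is continuous in $\theta$, and $k(\cdot,\theta)$ is finite for a dense set of $\theta$.

ADGK take $S$ to be $\sigma$-compact and locally compact, $X$ compact, and $\Gamma\equiv X$. Write $D_\theta(s'|z)$ for the density of $Q(z)$ with respect to $Q_\theta(z)$, where $Q(z)\ll Q_\theta(z)$. Their regularity conditions are:
\begin{enumerate}[(R1)]
\item $Q$ and $(\theta,z)\mapsto Q_\theta(z)$ are weakly continuous, and $\pi$ is continuous.
\item $D_\theta(s'|z)$ is jointly continuous where it is defined.
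\item For each compact $S'\subset S$ there is $\beta>0$ with the following property. For each $\epsilon>0$ there is $\kappa>0$ such that $\int_A D_\theta^{1+\beta}\dd Q_\theta(z)<\epsilon$ whenever $z\in S'\times X$, $Q(z)\ll Q_\theta(z)$ and $Q_\theta(A|z)<\kappa$.
\item For $\theta$ in a dense set $\hat\Theta$, $Q(z)\ll Q_\theta(z)$ for all $z$.
\end{enumerate}
Their Theorem 1 gives existence under (R1)--(R4) when $S$ is compact. For noncompact $S$ they add (T), together with either (U) or (U$'$):
\begin{enumerate}
\item[(T)] $S$ is the union of increasing compact sets $S_n$ of positive initial probability. For $z\in S_n\times X$, $S_n$ is a continuity set of $Q(z)$ and of every $Q_\theta(z)$, with probability bounded below by a positive constant. The state marginals of all stationary measures of the conditioned kernels $Q^n(z)=Q(\cdot\cap S_n|z)/Q(S_n|z)$ form a tight family.
\item[(U)] For each $\epsilon>0$ there is $\kappa>0$ such that $\int_Ak(z,\theta)\,m(\mathrm dz)<\epsilon$ whenever $\theta\in\hat\Theta$, $m\in\cM$ and $m(A)<\kappa$.
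\item[(U$'$)] The SMDP is correctly specified, or a single parameter uniquely minimizes $k(z,\cdot)$ at every $z$, and does so in every truncation.
\end{enumerate}
Their Theorem 2 assumes that $\pi$ is bounded. Their Theorem 3 lets $\pi$ grow linearly in a norm on $S$. It then requires $Q_\theta(z)$ to be continuous in the $1$-Wasserstein metric, with $\int\|s'\|Q_\theta(\mathrm ds'|s,x)\le\gamma\|s\|+b$ for some $\gamma$ with $\delta\gamma<1$.

\section{The Main Results and Applications}\label{s3}

\subsection{The Main Results}

\begin{assumption}[Continuity]\label{a1}
The maps $z\mapsto Q(z)$ and $(\theta,z)\mapsto Q_\theta(z)$ are weakly continuous.
\end{assumption}

\begin{assumption}[Payoffs]\label{a2}
There are a continuous $v:S\to[1,\infty)$ and constants $b,\gamma\ge0$ with $\delta\gamma<1$ such that
\begin{equation}\label{growth}
|\pi(s,x,s')|\le b\big(v(s)+v(s')\big),\qquad Q_\theta v(s,x)\le\gamma v(s)+b.
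\end{equation}
The functions $Q_\theta v(z)$ and $r_\theta(z)$ are continuous in $(\theta,z)$.
\end{assumption}

Continuity of $r_\theta(z)$ is automatic if $\pi$ is continuous (Lemma~\ref{conv}). A bounded continuous payoff satisfies the assumption with $v=1$. Throughout, $V_\nu$ is the unique Borel solution of \eqref{bellman} with $V_\nu/v$ bounded (Lemma~\ref{dp}).

\begin{assumption}[Stability]\label{a3}
There is a compact convex set $\cC\subset\cM$ that contains, for each belief $\nu$, a measure $m$ with $m(G_\nu)=1$.
\end{assumption}

A term that is common to all models does not affect which of them fits best. The next assumption allows such a term to be removed.

\begin{assumption}[Fit]\label{a4}
We can write $k(z,\theta)=c(z)+e(z,\theta)$, with $c:Z\to[0,\infty)$ Borel and $e:Z\times\Theta\to[0,\infty]$ lower semicontinuous, so that
\[
E^*(m)=\min_{\theta\in\Theta}\int e(z,\theta)\,m(\mathrm dz)
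\]
is upper semicontinuous on $\cC$.
\end{assumption}

This holds with $c=0$ if the SMDP is correctly specified. It also holds with $c=0$ if there is a set $\hat\Theta\subset\Theta$ such that
\begin{equation}\label{fit}
\begin{gathered}
k(\cdot,\theta)\text{ is finite, continuous and uniformly integrable over }\cC\text{ for each }\theta\in\hat\Theta,\\
\inf_{\hat\Theta}K(m,\cdot)=\min_\Theta K(m,\cdot)\text{ for each }m\in\cC,
\end{gathered}
\end{equation}
because $E^*$ is then an infimum of continuous functions.

\begin{theorem}\label{t1}
Every SMDP that satisfies Assumptions~\ref{a1}--\ref{a4} has a Berk-Nash equilibrium in $\cC$.
\end{theorem}

\begin{proposition}\label{nest}
The hypotheses of EP's theorem, and those of each of ADGK's Theorems 1--3, imply Assumptions~\ref{a1}--\ref{a4}. Moreover, (R1)--(R4) imply that $k$ is finite and continuous on all of $Z\times\Theta$.
\end{proposition}

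By the last assertion, (R1)--(R4) exclude any model that rules out an event of positive true probability. EP allow such models, for instance the endpoints of the Bernoulli family. So neither of the earlier results contains the other, while Theorem~\ref{t1} contains both.

We turn to the characterization. Fix a continuous weight $w:Z\to[1,\infty)$.

\begin{definition}
A \emph{rule} is a closed set $G\subset Z$ that contains at least one action at every state. Put $\cM(G)=\{m\in\cM:m(G)=1\}$. A set $\cC\subset\cP(Z)$ is \emph{$w$-tight} if for each $\epsilon>0$ there is a compact $C\subset Z$ with $\int_{Z\setminus C}w\dd m\le\epsilon$ for all $m\in\cC$. The kernel $Q$ is \emph{$w$-stable} if some $w$-tight subset of $\cM$ meets $\cM(G)$ for every rule $G$.
\end{definition}

\begin{definition}
An SMDP is \emph{$w$-regular} if it satisfies Assumptions~\ref{a1} and~\ref{a2}, $k(z,\theta)/w(z)$ is bounded, and $k(z,\theta)-k(z,\theta')$ is continuous in $(z,\theta,\theta')$.
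\end{definition}

By Proposition~\ref{nest}, every SMDP in ADGK's theorems is $w$-regular for $w=1+\max_\theta k(\cdot,\theta)$.

\begin{theorem}\label{t2}
Let $Q$ be weakly continuous and let $w\ge1$ be continuous. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $Q$ is $w$-stable.
\item Every $w$-regular SMDP with true kernel $Q$ has a Berk-Nash equilibrium $m$ with $m(w)<\infty$.
\end{enumerate}
If {\normalfont(i)} fails, then for any $\delta\in[0,1)$ there is a counterexample to {\normalfont(ii)} with $\Theta=[0,1]$ and a bounded continuous payoff that depends only on the next state. If in addition the measures $Q(z)$ have a common support with at least three points, the counterexample can be chosen to satisfy {\normalfont(R1)--(R4)}.
\end{theorem}

The requirement $m(w)<\infty$ ensures that $K(m,\cdot)$ is finite. It is vacuous if every stationary measure integrates $w$, and in particular if $w=1$.

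Stability can be checked by a drift inequality. Consider Borel functions $U:S\to[0,\infty)$ and $W:Z\to[0,\infty)$ and a constant $b\ge0$ with
\begin{equation}\label{drift}
QU(s,x)\le U(s)-W(s,x)+b\qquad\text{for all }(s,x)\in Z.
\end{equation}
Write $w=o(W)$ if $w-\epsilon W$ is bounded above for every $\epsilon>0$.

\begin{proposition}\label{lyap}
Suppose that $Q$ is weakly continuous, \eqref{drift} holds, and $\{Q(z):W(z)\le n\}$ is tight for each $n$. Then $\cM$ is compact, $\cM(G)\neq\emptyset$ for every rule $G$, and $m(W)\le b$ for all $m\in\cM$. Hence Assumption~\ref{a3} holds with $\cC=\cM$ under Assumptions~\ref{a1} and~\ref{a2}, and $Q$ is $w$-stable whenever $w=o(W)$.
\end{proposition}

For compact $S$ the proposition applies with $U=W=0$.

The last theorem uses no topology on $S$. A family of measures is \emph{uniformly countably additive} if $\sup_\mu\mu(A_n)\to0$ whenever Borel sets $A_n$ decrease to $\emptyset$. This holds, for example, if all its members are bounded above by one finite measure.

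\begin{theorem}\label{t3}
Let $S$ be a standard Borel space, let $X$ be compact, and let $\Gamma\equiv X$. Suppose that:
\begin{enumerate}[\normalfont(i)]
\item for each $s$ and each Borel set $A$, $Q(A|s,x)$ and $Q_\theta(A|s,x)$ are continuous in $(x,\theta)$;
\item \eqref{growth} holds with a Borel $v\ge1$ and $\delta\gamma<1$, and for each $s$ the functions $Q_\theta v(s,x)$, $r_\theta(s,x)$ and $k(s,x,\theta)$ are finite and continuous in $(x,\theta)$;
\item \eqref{drift} holds, $\max_\theta k(\cdot,\theta)=o(W)$, and $\{Q(z):W(z)\le n\}$ is uniformly countably additive for each $n$.
\end{enumerate}
Then a Berk-Nash equilibrium exists.
\end{theorem}

\subsection{Applications to Economic Settings}

The first example is an application. The other three show how existence can fail.

\begin{example}[Linear Models of Nonlinear Dynamics]
Let $S=\R$ and $X=[-1,1]$. The state follows $s'=F(s,x)+\xi$, where $\xi\sim N(0,1)$, $F$ is continuous, and $|F(s,x)|\le\rho|s|+b$ with $\rho<1$. The agent believes that $s'=\theta_1s+\theta_2x+\theta_3\xi$, with $\theta\in[0,\bar a]\times[-1,1]\times[0,2]$. Her payoff is continuous and of order $1+|s|^p+|s'|^p$, where $p\ge1$ and $\delta\bar a^p<1$.

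Assumption~\ref{a2} holds with $v=1+|s|^p$ and $\gamma$ slightly above $\bar a^p$. Proposition~\ref{lyap} applies with $U=s^4$ and $W$ a small multiple of $s^4$. For $\theta_3>0$,
\[
k(s,x,\theta)=\ln\theta_3+\frac{1+(F(s,x)-\theta_1s-\theta_2x)^2}{2\theta_3^2}-\frac12,
\]
and $k=\infty$ for $\theta_3=0$. So \eqref{fit} holds with $\hat\Theta=\{\theta_3>0\}$, and Theorem~\ref{t1} gives an equilibrium. The example violates (R1)--(R4), because $k$ is not finite. It also allows quadratic losses, which ADGK's linear growth bound excludes.

If $\theta_3$ is restricted to $[\underline\theta,2]$ with $\underline\theta>0$, then $F$ and $\pi$ need only be Borel in the states and continuous in $x$, by Theorem~\ref{t3}. This covers threshold autoregressions and payoffs with jumps.
\end{example}

\begin{example}[Rare Large Shocks]\label{rare}
Let $S=\R$ and $X=[0,1]$. Put
\[
Q(s,x)=(1-x)N(0,1)+xN(1/x,1)\quad(x>0),\qquad Q(s,0)=N(0,1),
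\]
and $w=1+|s|$. Since $Qw\le3$, the set $\cM$ is tight and $m(w)\le3$ on $\cM$. The rule $x=1/n$ has a single stationary measure, and it satisfies $\int_{|s|\ge n}w\dd m\ge1/2$. Thus $Q$ is not $w$-stable. Theorem~\ref{t2} gives an SMDP with a bounded payoff that satisfies (R1)--(R4), has $K$ bounded on $\cM\times\Theta$, and has no equilibrium.

This SMDP also satisfies (T), with $S_n=[-n,n]$ and a normal initial law. Indeed, $Q(S_1|z)$ is bounded below, so the measures $Q^n(z)$ have uniformly bounded first moments. The models built in Lemma~\ref{real} have Lebesgue densities and can be chosen to give $S_1$ probability at least $9/10$. So the alternative ``(U) or (U$'$)'' cannot be deleted from ADGK's Theorem 2, or replaced by boundedness of $K$.
\end{example}

\begin{example}[Positive Recurrence Is Not Enough]
Let $S=\{0,1,2,\dots\}$ and $X=\{0,1,\frac12,\frac13,\dots\}$. At state $0$, action $1/n$ leads to state $n$ with probability $1/n$, and action $0$ has no effect. State $n\ge1$ leads to $0$ with probability $1/n$. In all other cases the state is unchanged. Under any stationary policy, state $0$ is reached from everywhere and its mean return time is at most $2$. So every policy has a unique stationary distribution. For the rule $x=1/n$ it puts mass $1/2$ on state $n$. Hence $Q$ is not $1$-stable, and some SMDP with bounded payoffs and bounded divergences has no equilibrium.
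\end{example}

\begin{example}[EP's Density Condition on Compact Spaces]\label{gap}
Let $s=(u,y_1,y_2)\in[0,1]\times\{0,1\}^2$, $X=[0,1]$, $\Theta=[0,1]\cup\{2\}$ and $\delta=0$. The next state is in truth uniformly distributed. For $\lambda\in[0,\infty]$, define $q(\lambda)\in[0,\frac12]$ by $4q(1-q)=\exp(-2\lambda)$. The divergence of a fair coin from a coin with bias $q(\lambda)$ is then $\lambda$.

Each model errs only about the bias of one coin. Model $2$ gives $y_1'$ the bias $q(3)$. Model $\theta\in[0,1]$ gives $y_2'$ the bias $q(\lambda_\theta(u,x))$, where
\[
\lambda_\theta(u,x)=\frac1{\sqrt{u+\theta}}+\frac{(\frac12-x)^+}{u+\theta}+\frac{8(\theta-u)^+}{\theta^2}.
\]
The last term is read as $0$ when $\theta=0$, and $\lambda_0(0,x)=\infty$. Then $k$ is jointly continuous with values in $[0,\infty]$, and it is bounded for each $\theta\ne0$. Let
\[
\pi=-\frac{x^2}2+x\,\frac{1-2y_1'}{1-2q(3)}.
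\]
Conditions (R1), (R2) and (R4) hold, and the only optimal action is $x=p$, where $p=\nu(\{2\})$.

In an equilibrium we would have $K(m,2)=3$ and $K(m,\theta)\ge4$ for $0<\theta\le1$. If $p\ge\frac12$, then $K(m,0)=2$, which forces $p=0$. If $p<\frac12$, then $K(m,0)=\infty$, which forces $p=1$. So there is no equilibrium. Thus Assumption~\ref{a4} cannot be dropped even on compact spaces, and the second line of \eqref{fit} cannot be replaced by density of $\hat\Theta$.
\end{example}

\section{Methodological Contribution}\label{s4}

The proof of Theorem~\ref{t1} follows a familiar scheme. EP apply Kakutani's theorem to behavior and beliefs jointly. Jovanovic and Rosenthal (1988) use state-action distributions to handle infinite spaces in anonymous sequential games. Tightness conditions also serve as sufficient conditions for stationary mean field equilibria; see Light (2025). Weighted norms and drift inequalities are standard (Hern\'andez-Lerma and Lasserre, 1999; Meyn and Tweedie, 2009). The point here is that the scheme needs only one-sided continuity of the \emph{minimized} divergence, so the densities can be ignored.

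The main new argument is the necessity half of Theorem~\ref{t2}. It is inspired by Klee's (1955) theorem that a noncompact convex subset of a Banach space lacks the fixed point property. That theorem does not apply directly, because payoffs select only a rule and give no control over which of its stationary measures occurs. We instead build the rules from discounted control problems with a discount rate near zero, a device from average-cost dynamic programming. The subtleties of positive recurrence under every policy are known in that literature from Fisher and Ross (1968). Esponda and Pouzo (2016) give an earlier example of nonexistence, in which the density condition fails.

Theorem~\ref{t3} uses the refinement of Polish topologies from descriptive set theory (Kechris, 1995, Section 13). The refined space is typically not locally compact, so the generality of Theorem~\ref{t1} is needed.

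\section{Sketch of Proofs}\label{s5}

For Theorem~\ref{t1}, send $(m,\nu)$ to the stationary measures in $\cC$ that are optimal under $\nu$, paired with the beliefs that best fit $m$. This correspondence has nonempty convex values and a closed graph, so it has a fixed point.

For necessity in Theorem~\ref{t2}, suppose $Q$ is not $w$-stable. To each stationary $m$ with $m(w)<\infty$ we attach a reward $L_m$ that grows at infinity, but slowly enough that $m(L_m)\le1$. Instability implies that a sufficiently patient controller can obtain a normalized value above $1$ from every state. Her optimal rule $G^m$ therefore cannot support $m$. We choose her patience continuously in $m$. Finally, we construct models whose best fit to $m$ identifies $m$, and a payoff that makes $G^m$ the optimal rule under that best fit.

For Theorem~\ref{t3}, we find a Polish topology on $S$ in which all the relevant functions and kernels are continuous. Uniform countable additivity gives tightness in every such topology.

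\section{Open Questions and Concluding Remarks}\label{s6}

Theorem~\ref{t2} characterizes the dynamics that guarantee existence over a class of SMDPs. A particular SMDP can have an equilibrium when stability fails. Three questions remain open. First, when divergences are infinite or discontinuous, Assumption~\ref{a4} is sufficient and cannot be dropped, but we have not shown it to be necessary. Second, we have no converse to Theorem~\ref{t3}. Third, the counterexamples of Theorem~\ref{t2} are continuous but not smooth in $\theta$. A weaker form of stability may suffice for smooth finite-dimensional families.

\appendix
\section{Appendix}

We use Berge's maximum theorem and Prokhorov's theorem freely. Every rule is the graph of an upper hemicontinuous compact-valued correspondence, so it has a Borel selection by the Kuratowski--Ryll-Nardzewski theorem.

\subsection{Proof of Theorem \ref{t1}}

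\begin{lemma}\label{conv}
Let $y_n\to y$ in a metric space $Y$, and let $\mu_n\to\mu$ weakly on a Polish space $Y'$. Let $v\ge0$ be continuous on $Y'$ with $\mu_n(v)\to\mu(v)<\infty$. If $h$ is continuous on $Y\times Y'$ and $|h(y_n,\cdot)|\le Cv$ for all $n$, then $\mu_n(h(y_n,\cdot))\to\mu(h(y,\cdot))$.
\end{lemma}

\begin{proof}
The product of the point mass at $y_n$ with $\mu_n$ converges weakly to the corresponding product for $(y,\mu)$. Integrals of nonnegative continuous functions are weakly lower semicontinuous. Apply this to $Cv\pm h$ on $\{y,y_1,y_2,\dots\}\times Y'$.
\end{proof}

\subsubsection{Optimality}

\begin{lemma}\label{dp}
Under Assumptions~\ref{a1} and~\ref{a2}, equation \eqref{bellman} has a unique Borel solution with $V_\nu/v$ bounded. Each $G_\nu$ is a rule, and $\{(\nu,z):z\in G_\nu\}$ is closed.
\end{lemma}

\begin{proof}
Choose $\gamma'>\max\{\gamma,1\}$ with $\delta\gamma'<1$, and put $\tilde v=v+b/(\gamma'-1)$. Then $Q_\theta\tilde v\le\gamma'\tilde v$, and $r_\theta/\tilde v$ is uniformly bounded. Since $\Theta$ is compact, $\bar r_\nu(z)$, $\bar Q_\nu\tilde v(z)$ and $\bar Q_\nu(z)$ are continuous in $(\nu,z)$.

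Consider the Banach space of continuous functions $h$ on $\cP(\Theta)\times S$ with finite norm $\sup|h|/\tilde v$. For such $h$, Lemma~\ref{conv} shows that $\int h(\nu,s')\bar Q_\nu(\mathrm ds'|z)$ is continuous in $(\nu,z)$. By Berge's theorem, the Bellman operator maps this space into itself. It is a contraction of modulus $\delta\gamma'$, so it has a fixed point $V$. The contraction inequality also gives uniqueness among Borel solutions with $V_\nu/v$ bounded. The maximand in \eqref{bellman} is continuous in $(\nu,z)$, which gives the remaining claims.
\end{proof}

\subsubsection{Stationarity}

The set $\cC\cap\cM(G_\nu)$ is convex, and it is nonempty by Assumption~\ref{a3}. Suppose $\nu_n\to\nu$ and $m_n\to m$, with $m_n\in\cC\cap\cM(G_{\nu_n})$. Then $m\in\cC$. The product of the point mass at $\nu_n$ with $m_n$ is concentrated on the closed set of Lemma~\ref{dp}, and hence so is its limit. Thus $m(G_\nu)=1$, and $\nu\mapsto\cC\cap\cM(G_\nu)$ has a closed graph.

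\subsubsection{Belief Restriction}

Put $E(m,\theta)=\int e(z,\theta)\,m(\mathrm dz)$. This is lower semicontinuous in $\theta$ by Fatou's lemma. Hence the set $B(m)$ of beliefs concentrated on its minimizers is nonempty and convex. We have $\nu\in B(m)$ if and only if $(m\otimes\nu)(e)\le E^*(m)$, including when $E^*(m)=\infty$. If $(m_n,\nu_n)\to(m,\nu)$ with $m_n\in\cC$ and $\nu_n\in B(m_n)$, then
\[
(m\otimes\nu)(e)\le\liminf_n\,(m_n\otimes\nu_n)(e)\le\limsup_nE^*(m_n)\le E^*(m).
\]
So $B$ has a closed graph on $\cC$.

By the Kakutani--Fan--Glicksberg theorem, the correspondence
\[
(m,\nu)\mapsto\big(\cC\cap\cM(G_\nu)\big)\times B(m)
\]
has a fixed point in the compact convex set $\cC\times\cP(\Theta)$. Since $K(m,\theta)=m(c)+E(m,\theta)$, every minimizer of $E(m,\cdot)$ minimizes $K(m,\cdot)$. The fixed point is therefore an equilibrium.\qed

\subsection{Proofs of Propositions \ref{lyap} and \ref{nest}}

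\begin{proof}[Proof of Proposition~\ref{lyap}]
Let $m\in\cM$. Since $Q(U\wedge N)\le(U-W+b)\wedge N$, stationarity gives
\[
0\le\int\big[(U-W+b)\wedge N-U\wedge N\big]\dd m.
\]
The integrand is at most $b$ and tends to $b-W$ as $N\to\infty$. Fatou's lemma gives $m(W)\le b$.

If $\mu(W)\le b'$ and $C\subset S$ is compact, then
\[
\mu Q(S\setminus C)\le b'/n+\sup_{W(z)\le n}Q(S\setminus C|z).
\]
So $\{\mu Q:\mu(W)\le b'\}$ is tight for every $b'$. In particular $\cM$ is tight, and hence compact. If $w\le\epsilon W+C_\epsilon$, then $\int_Aw\dd m\le\epsilon b+C_\epsilon m(A)$ for $m\in\cM$. So $\cM$ is $w$-tight whenever $w=o(W)$.

Given a rule $G$, run the true process from a state $s_0$ under a Borel selection of $G$. Let $\mu_T$ be the average of the laws of $z_0,\dots,z_{T-1}$. Summing \eqref{drift} gives $\mu_T(W)\le b+U(s_0)$. Also, $(\mu_T)_S-\mu_TQ$ has total variation at most $2/T$. Hence $(\mu_T)$ is tight. Every limit point is stationary by weak continuity of $Q$, and is concentrated on the closed set $G$.
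\end{proof}

\begin{proof}[Proof of Proposition~\ref{nest}]
In EP's setting, take $v=1$ and $\cC=\cM$. The function $K(m,\cdot)$ is a finite sum of continuous $[0,\infty]$-valued functions. Its infimum over a dense set is therefore its minimum, and \eqref{fit} holds.

\emph{Continuity of $k$.} Assume (R1)--(R4) and fix a compact $S'\subset S$. Take $\epsilon=1$ in (R3). The set $\{D_\theta>2/\kappa\}$ has $Q_\theta(z)$-measure below $\kappa$. Hence
\[
\int D_\theta^{1+\beta}\dd Q_\theta(z)\le L:=1+(2/\kappa)^\beta
\]
whenever $z\in S'\times X$ and $Q(z)\ll Q_\theta(z)$. At these points $k\le L/\beta$, because $t\ln t\le t^{1+\beta}/\beta$. By (R4) and lower semicontinuity, $k\le L/\beta$ on all of $S'\times X\times\Theta$. So $Q(z)\ll Q_\theta(z)$ there.

For $N\ge1$, the integral $\int(D_\theta\wedge N)\ln(D_\theta\wedge N)\dd Q_\theta(z)$ is continuous in $(z,\theta)$ by (R2) and Lemma~\ref{conv}. It differs from $k$ by at most $L\sup_{t>N}t^{-\beta}\ln t$, which tends to $0$. Thus $k$ is finite and continuous.

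\emph{Assumption~\ref{a2}.} Take $v=1$ for ADGK's Theorems 1 and 2. Take $v=1+\|s\|$ for their Theorem 3, where Wasserstein continuity makes $Q_\theta v$ continuous.

If $S$ is compact, Assumptions~\ref{a3} and~\ref{a4} follow from Proposition~\ref{lyap} and the continuity of $k$. It remains to treat the noncompact case.

\emph{Assumption~\ref{a3}.} Fix a rule $G$. The kernel $Q^n$ is weakly continuous on the compact set $S_n\times X$, because $S_n$ is a continuity set of positive probability. By Proposition~\ref{lyap} it has a stationary measure $m_n$ concentrated on $G$. By (T), a subsequence converges to some $m$, and $m(G)=1$.

Suppose $z_n\in S_n\times X$ and $z_n\to z$. For all large $j$, $S_j$ is a continuity set of $Q(z)$, so $\liminf_nQ(S_n|z_n)\ge Q(S_j|z)$. Letting $j\to\infty$ gives $Q(S_n|z_n)\to1$. Hence $Q^nf(z_n)\to Qf(z)$ for bounded continuous $f$. By Skorokhod's representation theorem, $m_n(Q^nf)\to m(Qf)$ along the subsequence. Thus $m\in\cM(G)$. As $G$ varies, the state marginals of these limits lie in the closure of the tight family in (T). Let $\cC$ be the closed convex hull of the limits.

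\emph{Assumption~\ref{a4}.} Under (U$'$), take $c=\min_\theta k(\cdot,\theta)$, which is continuous. Then $E^*=0$. Under (U), fix $\epsilon$ and choose a compact $C\subset Z$ with $m(Z\setminus C)<\kappa$ for all $m\in\cC$. Then $\int_{Z\setminus C}k(z,\theta)\,m(\mathrm dz)\le\epsilon$ for $\theta\in\hat\Theta$, and for all $\theta$ by Fatou's lemma. So $K$ is the uniform limit on $\cC\times\Theta$ of the continuous functions $\int(k\wedge N)\dd m$. Assumption~\ref{a4} then holds with $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\subsubsection{Sufficiency}

Let $Q$ be $w$-stable. The closed convex hull $\cC$ of the $w$-tight family is again $w$-tight, because $w1_{Z\setminus C}$ is lower semicontinuous for compact $C$. So $\cC$ is a compact convex subset of $\cM$ on which $m(w)<\infty$. Each $G_\nu$ is a rule, so Assumption~\ref{a3} holds.

Put $c(z)=\min_\theta k(z,\theta)$ and $e(z,\theta)=\max_{\theta'}[k(z,\theta)-k(z,\theta')]$. Then $e$ is continuous, nonnegative, and at most a multiple of $w$. By $w$-tightness, $E(\cdot,\theta)$ is the uniform limit on $\cC$ of the integrals of $e(\cdot,\theta)\wedge N$, so it is continuous. Hence $E^*$ is upper semicontinuous, and Theorem~\ref{t1} gives (ii).

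\subsubsection{Rules That Do Not Support a Given Measure}

For the rest of the proof, suppose $Q$ is not $w$-stable. Then $S$ is not compact, by Proposition~\ref{lyap}. Let $\cM_w=\{m\in\cM:m(w)<\infty\}$. If this set is empty, the SMDP with $Q_\theta=Q$ and $\pi=0$ is a counterexample. So assume it is nonempty.

Choose continuous functions $f_i:Z\to[0,1]$, $i\ge1$, whose integrals determine weak convergence. Let $H=[0,1]^{\{0,1,2,\dots\}}$ and define an injection
\[
\iota:\cM_w\to H,\qquad\iota(m)=\big(1/m(w),\,m(f_1),\,m(f_2),\dots\big).
\]
Give $\cM_w$ the metrizable topology induced by $\iota$. Thus $m_i\to m$ in $\cM_w$ means that $m_i\to m$ weakly and $m_i(w)\to m(w)$.

\begin{lemma}\label{key}
There are rules $G^m$, $m\in\cM_w$, such that $\{(m,z):z\in G^m\}$ is closed in $\cM_w\times Z$ and $m(G^m)<1$ for every $m\in\cM_w$.
\end{lemma}

\begin{proof}
\emph{Step 1: a reward adapted to $m$.} Every Polish space is homeomorphic to a closed subset of $\R^\N$ (Kechris, 1995, Theorem 4.17). Embed $Z$ in this way, and let $\phi_j$, $j\ge1$, be the absolute values of the coordinates. A family in $\cP(Z)$ is tight if, for each $j$, its laws of $\phi_j$ are tight. For $R\ge0$ put
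\[
\chi_{0,R}=(w-R)^+,\qquad\chi_{j,R}=\min\{1,(\phi_j-R)^+\}\quad(j\ge1).
\]
The function $(m,R)\mapsto m(\chi_{j,R})$ is continuous on $\cM_w\times[0,\infty)$. For $j=0$ this follows from $m(\chi_{0,R})=m(w)-m(w\wedge R)$. It is nonincreasing in $R$ and tends to $0$. So for $j\ge0$ and $n\ge1$, the equation
\[
m(\chi_{j,R})+\exp(-R)=2^{-j-n-1}
\]
has a unique root $R_{j,n}(m)$, which is continuous in $m$. Define
\[
L_m=\sum_{j\ge0}\sum_{n\ge1}\chi_{j,R_{j,n}(m)}:Z\to[0,\infty].
\]
Then $m(L_m)\le1$.

For any $j$ and $N$, we have $L_m\ge N\chi_{j,R}$ with $R=\max_{n\le N}R_{j,n}(m)$. Hence $\mu(\chi_{j,R})\le1/N$ whenever $\mu(L_m)\le1$. The cases $j\ge1$ show that such measures $\mu$ form a tight family. The case $j=0$ shows that $w$ is uniformly integrable over it. So the family is $w$-tight. Since $Q$ is not $w$-stable, there is a rule $F^m$ with
\begin{equation}\label{escape}
\mu(L_m)>1\qquad\text{for every }\mu\in\cM(F^m).
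\end{equation}
The set $\cM(F^m)$ may be empty, and we claim no continuity of $F^m$ in $m$.

\emph{Step 2: an auxiliary control problem.} List the summands of $L_m$ as $h^m_1,h^m_2,\dots$, in an order that does not depend on $m$. For $t\in(0,1]$ put
\[
g_{m,t}=\sum_{\ell\ge1}\min\{h^m_\ell,\,(1/t-\ell)^+\}.
\]
This function is continuous in $(m,t,z)$ and at most $t^{-2}$. It increases to $L_m$ as $t\downarrow0$. Let $u_{m,t}$ be the bounded solution of
\begin{equation}\label{aux}
u_{m,t}(s)=\max_{x\in\Gamma(s)}\big\{t\,g_{m,t}(s,x)+(1-t)Qu_{m,t}(s,x)\big\}.
\end{equation}
For each $t_0>0$, the right side defines a contraction on the bounded continuous functions on $\cM_w\times[t_0,1]\times S$. Hence $u_{m,t}(s)$ is jointly continuous.

\emph{Step 3: patience gives a value above $1$.} We claim that each $m$ has a neighborhood $O_m$ and a number $t_m\in(0,1]$ such that
\begin{equation}\label{patient}
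u_{m',t}(s)>1\qquad\text{for all }m'\in O_m,\ t\le t_m,\ s\in S.
\end{equation}
Otherwise there are $m_i\to m$, $t_i\to0$ and $s_i\in S$ with $u_{m_i,t_i}(s_i)\le1$. Run the true process from $s_i$ under a Borel selection of the fixed rule $F^m$. Let
\[
\mu_i=t_i\sum_{n\ge0}(1-t_i)^n\,\mathrm{Law}(z_n).
\]
Then $\mu_i(F^m)=1$, and
\begin{equation}\label{balance}
(\mu_i)_S(f)=t_if(s_i)+(1-t_i)\mu_i(Qf)\qquad\text{for bounded Borel }f.
\end{equation}
By \eqref{aux}, $u_{m_i,t_i}(s)\ge t_ig_{m_i,t_i}(z)+(1-t_i)Qu_{m_i,t_i}(z)$ on $Z$. Integrating against $\mu_i$ and using \eqref{balance} gives
\[
\mu_i(g_{m_i,t_i})\le u_{m_i,t_i}(s_i)\le1.
\]

Fix $j\ge1$ and $N$. The number $R=\sup_i\max_{n\le N}R_{j,n}(m_i)$ is finite, because $m_i\to m$. For large $i$ we have $g_{m_i,t_i}\ge N\chi_{j,R}$, and so $\mu_i(\phi_j\ge R+1)\le1/N$. The finitely many remaining $\mu_i$ form a tight family. Thus the laws of each $\phi_j$ are tight, and so is $(\mu_i)$.

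Pass to a subsequence with $\mu_i\to\mu$. By \eqref{balance} and weak continuity of $Q$, $\mu$ is stationary. Since $F^m$ is closed, $\mu\in\cM(F^m)$. For fixed $t$, Lemma~\ref{conv} gives
\[
\mu(g_{m,t})=\lim_i\mu_i(g_{m_i,t})\le\limsup_i\mu_i(g_{m_i,t_i})\le1.
\]
Letting $t\downarrow0$ yields $\mu(L_m)\le1$, contrary to \eqref{escape}. This proves \eqref{patient}.

\emph{Step 4: the rules.} Take a locally finite partition of unity $(p_\alpha)$ on $\cM_w$, with $p_\alpha$ vanishing off some $O_{m_\alpha}$. Put $t(m)=\sum_\alpha p_\alpha(m)t_{m_\alpha}$. This is continuous and positive. For each $m$, there is an $\alpha$ with $m\in O_{m_\alpha}$ and $t(m)\le t_{m_\alpha}$. Hence $u_{m,t(m)}>1$ everywhere.

Let $G^m$ be the set of pairs $(s,x)$ that attain the maximum in \eqref{aux} for $t=t(m)$. These sets are rules, and their joint graph is closed by Step 2. Suppose $m(G^m)=1$, and write $u=u_{m,t(m)}$. Integrating \eqref{aux} against the stationary measure $m$ gives
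\[
m_S(u)=t(m)\,m(g_{m,t(m)})+(1-t(m))\,m_S(u).
\]
So $1<m_S(u)=m(g_{m,t(m)})\le m(L_m)\le1$, a contradiction.
\end{proof}

\subsubsection{Models with Prescribed Fit and Prescribed Payoffs}

\begin{lemma}\label{real}
Let $S$ be noncompact and $Q$ weakly continuous. Let $e:Z\times H\to[3,\infty)$ and $a:Z\times H\to[0,1]$ be continuous. There are a weakly continuous family $(\eta,z)\mapsto Q_\eta(z)$, a continuous $\psi:S\to[0,1]$ and a Borel $c:Z\to[0,\ln2]$ such that
\[
\KL\big(Q(z)\,\|\,Q_\eta(z)\big)=c(z)+e(z,\eta),\qquad Q_\eta\psi(z)=\tfrac12+\tfrac1{10}a(z,\eta).
\]
If the $Q(z)$ have a common support with at least three points, the family can be chosen to satisfy {\normalfont(R2)--(R4)}.
\end{lemma}

\begin{proof}
We first construct a weakly continuous kernel $P\ge Q/2$, the function $\psi$, and continuous functions $d_0,d_1:Z\times S\to[0,\infty)$. The $d_i$ will be bounded in $s'$, locally uniformly in $z$, and will satisfy
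\begin{equation}\label{tilts}
\int d_i(z,\cdot)\dd P(z)=1,\qquad\psi=i\text{ on }\{d_i(z,\cdot)>0\},\qquad Q\big(\{d_0(z,\cdot)=d_1(z,\cdot)=0\}\,\big|\,z\big)>0.
\end{equation}

\emph{Common support.} Take $P=Q$. Choose disjoint closed balls $B_0,B_1$ around two points of the support, both missing a third. Let $\psi_i:S\to[0,1]$ be continuous, equal to $1$ at the center of $B_i$ and to $0$ off $B_i$. Put $d_i(z,s')=\psi_i(s')/Q\psi_i(z)$, and choose $\psi$ equal to $i$ on $B_i$.

\emph{General case.} Choose distinct points $y_1,y_2,\dots$ of $S$ with no cluster point. Surround them by disjoint closed balls $B_1,B_2,\dots$ with positive radii tending to $0$. These balls form a locally finite family, so any union of them is closed. Choose $\psi$ equal to $0$ on the odd balls and to $1$ on the even balls. Let $\psi_i:S\to[0,1]$ be continuous, equal to $1$ at $y_i$ and to $0$ off $B_i$. Let $P(z)$ be $Q(z)/2$ plus an atom of mass $2^{-i-1}$ at each $y_i$. Then $P\psi_i\ge2^{-i-1}$.

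The closed sets $A_n=\bigcup_{i\ge2n-1}B_i$ decrease to $\emptyset$. Hence $\xi_n=(1-n\dist(\cdot,A_n))^+$ tends to $0$ pointwise. Put
\[
\rho_n(z)=8^{-n}\big(\tfrac12-Q\xi_n(z)\big)^+\big/\Lambda(z),
\]
where the positive continuous function $\Lambda$ makes these weights sum to $1$. Define
\[
d_0(z,s')=\sum_n\rho_n(z)\frac{\psi_{2n-1}(s')}{P\psi_{2n-1}(z)},\qquad d_1(z,s')=\sum_n\rho_n(z)\frac{\psi_{2n}(s')}{P\psi_{2n}(z)}.
\]
The $n$th terms are at most $2^{-n}/\Lambda(z)$, which gives continuity and the local bound. If $n$ is the first index with $\rho_n(z)>0$, then both functions vanish off $A_n$, and $Q(A_n|z)\le Q\xi_n(z)<\frac12$. So \eqref{tilts} holds.

\emph{The models.} For $\tau\in[\frac9{10},1)$ put
\[
\alpha=\tfrac12+\tfrac1{10}a(z,\eta)-(1-\tau)P\psi(z)\in[\tfrac25,\tfrac35],\qquad d=(1-\tau)+(\tau-\alpha)d_0+\alpha d_1.
\]
By \eqref{tilts}, $\int d\dd P(z)=1$ and $\int\psi\,d\dd P(z)=\frac12+\frac1{10}a(z,\eta)$. The function
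\[
\Phi(\tau,z,\eta)=-\int\ln d\,\dd Q(z)
\]
is continuous by Lemma~\ref{conv}. It is convex in $\tau$, because $d$ is affine in $\tau$. At $\tau=\frac9{10}$ it is at most $\ln10<3$. It tends to $\infty$ as $\tau\uparrow1$, because $d$ stays bounded above and equals $1-\tau$ on a fixed set of positive $Q(z)$-measure.

So $\Phi=e(z,\eta)$ at exactly one point $\tau(z,\eta)$, with $\Phi<e$ to its left and $\Phi>e$ to its right. These strict inequalities imply that $\tau(z,\eta)$ is continuous. Let $Q_\eta(z)$ have density $d$ with respect to $P(z)$, at this value of $\tau$. The family is weakly continuous by Lemma~\ref{conv}, and
\[
\KL\big(Q(z)\,\|\,Q_\eta(z)\big)=\KL\big(Q(z)\,\|\,P(z)\big)+e(z,\eta).
\]
The first term lies in $[0,\ln2]$, since $P\ge Q/2$.

In the common support case, $D_\eta=1/d$ is continuous and at most $1/(1-\tau(z,\eta))$. This gives (R2)--(R4). In that case $Q_\eta(B_0\cup B_1|z)\ge\frac9{10}$, as used in Example~\ref{rare}.
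\end{proof}

\subsubsection{Necessity}

Let $\mathcal G$ be the closure in $H\times Z$ of $\{(\iota(m),z):m\in\cM_w,\ z\in G^m\}$. Since $\iota$ is a homeomorphism onto its image, Lemma~\ref{key} shows that the section of $\mathcal G$ at $\iota(m)$ is exactly $G^m$. Define
\begin{align*}
a(z,\eta)&=\min\{1,\dist((\eta,z),\mathcal G)\},\\
e(z,\eta)&=4+\eta_0^2w(z)-2\eta_0+\sum_{i\ge1}2^{-i}\big(\eta_i-f_i(z)\big)^2.
\end{align*}
Both functions are continuous, and $3\le e\le5+w$. Take the models of Lemma~\ref{real} and the payoff $\pi(z,s')=-\psi(s')$. For any $\delta\in[0,1)$, this SMDP is $w$-regular, with $k\le7w$.

Suppose it has an equilibrium $m\in\cM_w$. Up to a finite term that does not depend on $\eta$,
\[
K(m,\eta)=\eta_0^2m(w)-2\eta_0+\sum_{i\ge1}2^{-i}\big(\eta_i-m(f_i)\big)^2.
\]
The unique minimizer is $\iota(m)$, so the belief $\nu$ is the point mass there. The expected payoff under $\nu$ is $-\frac12-\frac1{10}a(z,\iota(m))$. At every state its maximum is $-\frac12$, and it is attained exactly on $G^m$. Hence $V_\nu$ is constant and $G_\nu=G^m$. Optimality requires $m(G^m)=1$, which contradicts Lemma~\ref{key}.

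Finally, by the Hahn--Mazurkiewicz theorem there is a continuous surjection from $[0,1]$ onto $H$. Use it to index the models by $\Theta=[0,1]$. Every minimizer of $K(m,\cdot)$ then has the kernel $Q_{\iota(m)}$, so the contradiction is unchanged.\qed

\subsection{Proof of Theorem \ref{t3}}

We use two facts from Kechris (1995, Theorem 13.11 and Lemma 13.3). A Borel map from a Polish space to a second countable space is continuous in some finer Polish topology with the same Borel sets. An increasing sequence of Polish topologies with the same Borel sets generates a Polish topology, again with the same Borel sets.

For Polish $Y$, the space $C(X\times\Theta,Y)$ is Polish, and its Borel $\sigma$-algebra is generated by the evaluations. By (ii), the map that sends $s$ to the function
\[
(x,\theta)\mapsto\big(v(s),\,Q_\theta v(s,x),\,r_\theta(s,x),\,k(s,x,\theta)\big)
\]
is Borel from $S$ to $C(X\times\Theta,\R^4)$. Choose a Polish topology $\mathcal T_0$ on $S$, with the given Borel sets, that makes this map continuous.

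Given $\mathcal T_n$, condition (i) shows that $(x,\theta)\mapsto(Q(s,x),Q_\theta(s,x))$ belongs to $C(X\times\Theta,\cP(S,\mathcal T_n)^2)$ for each $s$. It depends on $s$ in a Borel way. Choose $\mathcal T_{n+1}\supset\mathcal T_n$ to make this dependence continuous. Let $\mathcal T$ be the topology generated by all the $\mathcal T_n$.

Suppose $\mu_i\to\mu$ weakly in every $\mathcal T_n$. Any $\mathcal T$-open set $O$ is the increasing union of its $\mathcal T_n$-interiors $O_n$. Hence $\liminf_i\mu_i(O)\ge\sup_n\mu(O_n)=\mu(O)$, and so $\mu_i\to\mu$ weakly in $\mathcal T$. It follows that Assumptions~\ref{a1} and~\ref{a2} hold on $(S,\mathcal T)$, and that $k$ is continuous there. The SMDP is therefore $w$-regular for $w=1+\max_\theta k(\cdot,\theta)$, and $w=o(W)$.

A uniformly countably additive family of probability measures is tight in $\mathcal T$. To see this, fix a complete metric and $\epsilon>0$. For each $j$, cover $S$ by countably many closed balls of radius $1/j$. Finitely many of them carry mass at least $1-\epsilon2^{-j}$ under every member of the family. The intersection over $j$ of these finite unions is compact and has mass at least $1-\epsilon$.

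By (iii) and Proposition~\ref{lyap}, $Q$ is $w$-stable on $(S,\mathcal T)$. Theorem~\ref{t2} gives an equilibrium. The definition of equilibrium, including that of $V_\nu$, depends only on the Borel sets of $S$. So this is an equilibrium of the original SMDP.\qed

\section*{Bibliography}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Anderson, R. M., H. Duanmu, A. Ghosh and M. A. Khan (2024). On existence of Berk-Nash equilibria in misspecified Markov decision processes with infinite spaces. \emph{Journal of Economic Theory}, article 105813. arXiv:2206.08437.

Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.

Dupuis, P. and R. S. Ellis (1997). \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley.

Esponda, I. and D. Pouzo (2016). Berk-Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84, 1093--1130.

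Esponda, I. and D. Pouzo (2021). Equilibrium in misspecified Markov decision processes. \emph{Theoretical Economics} 16, 717--757.

Fisher, L. and S. M. Ross (1968). An example in denumerable decision processes. \emph{Annals of Mathematical Statistics} 39, 674--675.

Ghosh, A. (2025). Robust comparative statics with misspecified Bayesian learning. arXiv:2407.17037.

Hern\'andez-Lerma, O. and J. B. Lasserre (1999). \emph{Further Topics on Discrete-Time Markov Control Processes}. Springer.

Jovanovic, B. and R. W. Rosenthal (1988). Anonymous sequential games. \emph{Journal of Mathematical Economics} 17, 77--87.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Klee, V. L. (1955). Some topological properties of convex sets. \emph{Transactions of the American Mathematical Society} 78, 30--45.

Light, B. (2025). Computing and learning stationary mean field equilibria with low-dimensional interactions: Algorithms and applications. arXiv:2502.12024.

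Meyn, S. and R. L. Tweedie (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.

Zhu, Q. and Z. Han (2026). A mathematical programming approach to computing and learning Berk--Nash equilibria in infinite-horizon MDPs. arXiv:2603.13641.

\endgroup
\end{document}
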